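\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\mathcal O}
\newcommand{\Nn}{\mathfrak N}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\NCM}{\mathbf{NCM}}
\DeclareMathOperator{\LO}{\mathbf{LO}}
\DeclareMathOperator{\LC}{\mathbf{LC}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Galois orbits of newforms in all weights]{Galois orbits of newforms in all
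weights and over all totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke Galois orbits, Hilbert modular forms}
\subjclass[2020]{Primary: 11F41, Secondary: 11F11, 11F72}

\begin{abstract}
Dieulefait, Pacetti and Tsaknias bounded the number of Galois orbits of non-CM
newforms in $S_k(\Gamma_0(N))$ from below by a count of local invariants, for $N$
square-free or a prime power and $k$ large in terms of $N$. We prove a bound that
contains theirs, for Hilbert newforms of any level and Nebentypus over any totally
real field. It holds whenever all the weights are at least $27$, and $27$ is
optimal. In the remaining weights, parallel weight two included, there are only
finitely many obstructions: up to twist, and over all totally real fields together,
only finitely many collections of local invariants fail to come from a non-CM
newform. This follows from an asymptotic formula with a power saving whose
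constants do not depend on the field, not even on its degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

According to Maeda's conjecture, the newforms of level one and a given weight are
all Galois conjugate. At higher level this fails, because conjugation has to respect
the behaviour of a form at the bad primes. Following experiments of Tsaknias
\cite{Tsa}, Dieulefait, Pacetti and Tsaknias \cite{DPT} turned this remark into a
lower bound for the number $\NCM(N,k)$ of Galois orbits of non-CM newforms in
$S_k(\Gamma_0(N))$. For $N$ a prime power or square-free, they proved that
\begin{equation}\label{eq:DPT}
 \prod_{p\mid N}\LO(p^{v_p(N)})\le \NCM(N,k)\qquad\text{for even }k\ge k_0(N),
\end{equation}
with an unspecified $k_0(N)$. Here $\LO(p^r)$ counts the pairs (Galois orbit of an
inertial type, minimal Atkin-Lehner sign) that occur for representations of
$\PGL_2(\Q_p)$ of conductor $p^r$. They left open the cases of general level, of
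non-trivial Nebentypus and of Hilbert modular forms. Banerjee, Das, Das, Mandal and
Mondal \cite{BDDMM} have since proved an analogue of \eqref{eq:DPT} for quadratic
Nebentypus, again for special levels and large weights.

We treat the three open cases together, and we also reach the small weights. Let
$F$ be a totally real field of degree $n$. By a \emph{weight} we mean a vector
$k=(k_v)_{v\mid\infty}$ of integers $k_v\ge2$ of the same parity. By a
\emph{Nebentypus} we mean a Hecke character $\omega$ of finite order with
$\omega_v(-1)=(-1)^{k_v}$ for $v\mid\infty$. Let $\NCM(\Nn,k,\omega)$ be the number
of Galois orbits of non-CM newforms of level $\Nn$, weight $k$ and Nebentypus
$\omega$.

At each finite place we attach to a newform its \emph{local class}. This is the
local component itself if it is a discrete series, and its inertial type otherwise.
Let $\LC(\Nn,k,\omega)$ be the number of Galois orbits of collections of local
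classes of conductor $\Nn$ and central character $\omega$
(Definition~\ref{dfn:LC}). In the setting of \eqref{eq:DPT} it is at least
$\prod\LO(p^{v_p(N)})$. Our main result (Theorem~\ref{thm:main}) is that
\begin{equation}\label{eq:main}
 \LC(\Nn,k,\omega)\le\NCM(\Nn,k,\omega)
\end{equation}
holds as soon as \emph{one} of the following conditions does:
\begin{itemize}
\item $k_v\ge27$ for all $v\mid\infty$;
\item the pair $(F,k)$ lies outside a certain finite set;
\item the product of the primes dividing $\Nn$ to an odd power has norm larger than
an absolute constant.
\end{itemize}
In particular, for all but finitely many totally real fields, \eqref{eq:main} holds
for every weight, every level and every Nebentypus. For trivial Nebentypus it holds
without any condition, up to an absolute additive constant. The number $27$ cannot
be lowered.

\begin{example}\label{ex:26}
The spaces $S_{26}(\Gamma_0(N))$ for $N=1,2,3,6$ have dimensions $1,5,7,23$. So there
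are $23-2\cdot5-2\cdot7+4=3$ newforms of weight $26$ and level $6$. The four pairs of
Atkin-Lehner signs give $\LC(6,26,1)=4$.
\end{example}

Behind \eqref{eq:main} is an existence result, Theorem~\ref{thm:existence}. It shows
that the number of non-CM newforms with prescribed weight, Nebentypus and local
classes $c_v$ is
\begin{equation}\label{eq:asymptotic}
 M+O(M^{1-\eta}),\qquad
 M=2^{1-n}|\zeta_F(-1)|\prod_{v\mid\infty}(k_v-1)\prod_{v<\infty}d(c_v).
\end{equation}
Here $d(c_v)$ is an explicit local degree, and both $\eta>0$ and the implied
constant are \emph{absolute}.

The closest earlier result is due to Weinstein \cite{Wei}. For a fixed field $F$ he
counts the forms with prescribed inertial types, and he deduces that only finitely
many types are missed up to twist. His count does not separate unramified twists of
a discrete series, it includes the CM forms, and its constants depend on $F$. For a
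fixed field and level and growing weight, finer local conditions can be imposed by
\cite{Shin,KST}. Over $\Q$ and for trivial Nebentypus, Martin \cite{Mar} and
Knightly and Martin \cite{KM} give exact formulas and explicit weights for Steinberg
and for ramified supercuspidal components. The latter article also discusses sorting
newforms by Galois orbits of local components. Uniformity in the field is known for
the genus of Shimura curves \cite{LMR,FR}. Our way of combining discriminant bounds
with regulator bounds goes back to the work of Borel \cite{Bor} and of Chinburg and
Friedman \cite{CF} on covolumes.

Section~\ref{sec:local} introduces local classes and proves the local estimates.
Section~\ref{sec:forms} describes the Galois action on classes and compares $\LC$
with $\LO$.

Section~\ref{sec:existence} contains the global argument. Over $\Q$ the threshold
$27$ comes from periodicity: the number of non-CM forms minus $M$ has period $24$ in
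$k\ge3$. (For periodicity of the CM forms in the weight, compare \cite{Tsa,BDDMM}.)
Over other fields we bound the CM forms either by elliptic terms of the trace
formula or by moving them to a small weight. The difficulty in
\eqref{eq:asymptotic} is that in parallel weight two the main term and the error
term may both be merely exponential in $n$. No constant factor per place can then be
discarded. We show that what a prime of small norm costs in the error term is
essentially repaid by its contribution to the Odlyzko-Poitou discriminant bound.

We prove no upper bound for $\NCM$. Section~\ref{sec:further} lists what remains
open.

\section{Local classes for $\GL_2$}\label{sec:local}

Fix a finite place $v$ of $F$, with ring of integers $\Om$, maximal ideal
$\mathfrak p$, residue cardinality $q$ and normalized absolute value $|\cdot|$.
Representations of $\GL_2(F_v)$ are irreducible, admissible and
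infinite-dimensional, with unitary central character. In this section conductors
are exponents.

\begin{dfn}
Two representations with the same central character are in the same \emph{local
class} if they are isomorphic, or if both are principal series with the same inertial
type. A class is accordingly \emph{discrete} (Steinberg or supercuspidal) or
\emph{principal}.
\end{dfn}

The conductor is constant on a class, and only finitely many classes have a given
conductor and central character. Let $a=a(c)$ be the least conductor of a twist of
the class $c$. We attach to $c$ a finite-dimensional representation $\tau$ and a
\emph{degree} $d=d(c)$.

\smallskip\noindent$\bullet$ {\bf Discrete classes.} Here $\tau$ is the
Jacquet-Langlands transfer of $c$ to the multiplicative group $B_v^\times$ of the
quaternion division algebra, and $d=\frac{q-1}2\dim\tau$. A twist of $\tau$ is
trivial on the $(a-1)$-th unit group of $B_v$, and $\dim\tau$ is computed in
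\cite[\S6]{Car}.

\smallskip\noindent$\bullet$ {\bf Principal classes.} If the inertial type is given
by the characters $\chi_1,\chi_2$ of $\Om^\times$, then $a=\cond(\chi_1/\chi_2)$. For
$a=0$ let $\tau=\chi_2\circ\det$. For $a>0$ let $\tau$ be induced from the character
$g\mapsto\chi_2(\det g)(\chi_1/\chi_2)(g_{11})$ of $\Gamma_0(\mathfrak p^a)$ to
$\GL_2(\Om)$. We extend $\tau$ to $F_v^\times\GL_2(\Om)$ by the central character and
put $d=\dim\tau$. Then $\tau$ is irreducible. A representation contains $\tau$ once
if it lies in $c$, and does not contain it otherwise \cite{Cas,Hen}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c||}
\hline
Class & $a$ & $\dim\tau$ & $d$\\ \hline
Principal & $0$ & $1$ & $1$\\ \hline
Principal & $\ge1$ & $(q+1)q^{a-1}$ & $(q+1)q^{a-1}$\\ \hline
Steinberg & $1$ & $1$ & $\frac12(q-1)$\\ \hline
Supercuspidal & even, $\ge2$ & $2q^{a/2-1}$ & $(q-1)q^{a/2-1}$\\ \hline
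Supercuspidal & odd, $\ge3$ & $(q+1)q^{(a-3)/2}$ & $\frac12(q^2-1)q^{(a-3)/2}$\\ \hline
\end{tabular}
\smallskip
\caption{Degrees of local classes.}\label{table}
\end{table}

Table~\ref{table} shows that $d\ge\frac12$, that $d\ge1$ unless $q=2$, and that
\begin{equation}\label{eq:dlower}
 d\ge\tfrac14q^{\lceil a/2\rceil},\qquad d\ge\tfrac12(q-1)\ \text{ if }a>0.
\end{equation}

\subsection{Elliptic and dihedral terms}
Let $K$ be a quadratic \'etale algebra over $F_v$, which we require to be a field if
$c$ is discrete. Let $\delta$ be the valuation of its discriminant and $\chi_K$ its
quadratic character. Put $s=1,-1,0$ according as $K$ is split, inert or ramified, and
\[
 z=\frac{\zeta_K(1)}{\zeta_{F_v}(2)}=\frac{q+1}{q-s}\ge1 .
\]
If $c$ is discrete, let $U_K=K^\times$ and let $e$ be the ramification index of $K$.
If $c$ is principal, let $U_K=F_v^\times\Om_K^\times$ and $e=1$.

An \emph{elliptic term} is a pair $(K,\gamma)$ with
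$\gamma\in U_K\smallsetminus F_v^\times$. Put
$\Delta=\Delta(\gamma)=(\gamma-\bar\gamma)^2/\gamma\bar\gamma$, an element of $\Om$, and
\[
 \Phi(\gamma)=\tr\tau(\gamma)\quad(c\text{ discrete}),\qquad
 \Phi(\gamma)=\int_{K^\times\backslash\GL_2(F_v)}\tr\tau(x^{-1}\gamma x)\,dx
 \quad(c\text{ principal}).
\]
In the integral $\tr\tau$ is extended by zero, and the images of $\GL_2(\Om)$ and
$\Om_K^\times$ modulo the centre have volume one. The \emph{label} of the term is the
parity of the valuation of $\gamma\bar\gamma$. Its \emph{size} is
\[
 I=e^{-1}q^{\delta/2}|\Delta|^{1/2}\,|\Phi(\gamma)| .
\]

If the label is even, we may scale $\gamma$ to a unit. Then
$\Om[\gamma]=\Om+\mathfrak p^r\Om_K$ for some $r\ge0$, and $q^\delta|\Delta|=q^{-2r}$.
If the label is odd, then $c$ is discrete and $K$ is ramified. We may then scale
$\gamma$ to a uniformizer, so $q^\delta|\Delta|=q$.

Define $\Phi^1$ as $\Phi$, with $\tau$ replaced by the trivial representation. For
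$c$ discrete, $\Phi^1=1$. For $c$ principal, $\Phi^1(\gamma)$ is the sum of the unit
indices of the orders containing $\gamma$, that is,
\begin{equation}\label{eq:unitorbital}
 \Phi^1(\gamma)=1+(q-s)\frac{q^r-1}{q-1}\le\frac{q-s}{q-1}\,q^r .
\end{equation}
In both cases $\Phi^1\ge1$ and $|\Phi|\le\Phi^1\dim\tau$.

Next, consider the unitary characters $\theta$ of $K^\times$ whose automorphic
induction lies in $c$. Let $t$ be the number of their restrictions to $U_K$. Whether
the induction lies in $c$ depends only on this restriction. (For $K$ a field, the
induction is a principal series exactly when $\theta$ is trivial on the units
$x/\bar x$.) If $t>0$ we call $K$ a \emph{dihedral term}. Its label is
$\chi_K|_{\Om^\times}$, its size is $I=e^{-1}q^{\delta/2}t$, and we set $\Delta=1$.

\subsection{The local estimates}
Put
\[
 \beta(2)=4.5,\qquad\beta(3)=2.2,\qquad\beta(q)=\frac{q+1}{q-1}\quad(q\ge4).
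\]
For every prime power $q$ one checks that
\begin{equation}\label{eq:beta}
 (q-1)\beta(q)\ge\max\{\,q+1,\ 2+q^{1/2}+q^{-1/2}\,\},
\end{equation}
and that $(q-1)\beta(q)\ge4.5$ if $q$ is even.

\begin{lemma}\label{lemma:local}
Fix a class $c$. The following hold for the elliptic terms, and separately for the
dihedral terms.
\begin{enumerate}
\item At most three labels occur, and at most one if $a=0$. Moreover
\[
 \sum_{\ell}\ \sup_{\text{\rm terms of label }\ell}zI\le\beta(q)\,d .
\]
\item If $a=0$ and $|\Delta|=1$, then $\delta=0$ and $I\le1$.
\item We have $q^\delta\le4d|\Delta|^{-1}$, and $I\ll|\Delta|^{-1}d^{1/2}$ with an
absolute constant.
\end{enumerate}
In addition, $t\le\dim\tau$ for every dihedral term.
\end{lemma}

\begin{proof}
For elliptic terms, the number of labels and the bound on $q^\delta$ follow from the
discussion above and \eqref{eq:dlower}.

\smallskip\noindent$\bullet$ {\bf Elliptic terms, $c$ principal.} Here
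$I=q^{-r}|\Phi(\gamma)|$. By \eqref{eq:unitorbital}, $zI\le\frac{q+1}{q-1}d$, which
gives (1). If $|\Delta|=1$ then $r=\delta=0$ and $\Phi^1=1$, which gives (2).

For (3) it suffices to show that $|\tr\tau(g)|\le4|\Delta|^{-1}$ when $a>0$ and
$g\in\GL_2(\Om)$ is conjugate to $\gamma$. The trace is bounded by the number of
fixed points of $g$ on $\mathbb P^1(\Om/\mathfrak p^a)$. In each of the two affine
charts, these are the roots modulo $\mathfrak p^a$ of a polynomial $f\in\Om[x]$ of
degree at most two whose discriminant has absolute value $|\Delta|$. If
$q^{-a}\ge|\Delta|$, there are at most $q^a\le|\Delta|^{-1}$ roots. Otherwise each
root $x$ has $|f'(x)|^2=|\Delta|$. By Hensel's lemma it lies within
$q^{-a}|\Delta|^{-1/2}$ of a true root, so there are at most $2|\Delta|^{-1/2}$ of
them.

\smallskip\noindent$\bullet$ {\bf Elliptic terms, $c$ discrete.} We have
$|\Phi|\le2d/(q-1)$. The ratio $z/e$ is $1$ for $K$ inert and $(q+1)/2q$ for $K$
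ramified. So $(q-1)zI/d$ is at most $2$ for the even label and at most
$q^{1/2}+q^{-1/2}$ for the odd one. Now (1) follows from \eqref{eq:beta}.

For (3), give $T=K^\times/F_v^\times$ its probability measure. Schur orthogonality and
the Weyl integration formula on the compact group $B_v^\times/F_v^\times$ give
\[
 \int_T|\Delta(x)|\,|\tr\tau(x)|^2dx\le2 .
\]
The function $|\tr\tau|$ is invariant under the image $T'\subset T$ of the elements of
$K^\times$ that lie in the $(a-1)$-th unit group of $B_v$. By \eqref{eq:dlower},
\[
 [T:T']\le2q^{\lfloor a/2\rfloor}\le8d\quad(K\text{ inert}),\qquad
 [T:T']=2q^{\lceil a/2\rceil-1}\le 8d/q\quad(K\text{ ramified}).
\]
Since $|\Delta(x)|=|1-x/\bar x|^2$, the $x$ with $|\Delta(x)|<|\Delta(\gamma)|$ form a
subgroup of $T$. It does not contain $\gamma$, so it fills at most half of the coset
$\gamma T'$. Hence $|\Delta(\gamma)|\,|\tr\tau(\gamma)|^2\le4[T:T']$. As $\delta=0$
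in the inert case and $q^\delta\le q|\Delta|^{-1}$ in the ramified case, (3) follows.

\smallskip\noindent$\bullet$ {\bf Dihedral terms, $c$ principal.} If $K$ is a field,
then $\theta$ factors through the norm. This forces $\chi_K=\chi_1/\chi_2$ on
$\Om^\times$ and $\theta=\chi_1\circ\Nm$ on $\Om_K^\times$, so $\delta=a$ and $t=1$.
Thus for $a=0$ we always have $\delta=0$ and $I=t=1$, and all the claims are clear.

For $a>0$ there are at most two labels. The split algebra has $I=t\le2$ and
$zI\le2d/(q-1)$. A ramified field has $I=q^{a/2}\le d^{1/2}$ and $zI\le d$. The two
bounds for $zI$ add up to $\frac{q+1}{q-1}d$.

\smallskip\noindent$\bullet$ {\bf Dihedral terms, $c$ discrete.} Then $c$ is
supercuspidal and $t=2\le\dim\tau$. The characters $\chi_K$ that occur are the
non-trivial self-twists of $c$, and the self-twists form a group of order at most
four. If $K$ is inert, then $zI=2\le2d/(q-1)$.

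If $K$ is ramified, every $x/\bar x$ lies in the $(\delta-1)$-th unit group of $K$.
So a character that does not factor through the norm has conductor at least
$\delta$, and its induction has conductor at least $2\delta$. Applying this to a
minimal twist of $c$ gives $a\ge2\delta$. Hence $d\ge(q-1)q^{\delta-1}$ by
Table~\ref{table}. Since $I=q^{\delta/2}$, we obtain (3) and
\[
 (q-1)zI/d\le(q+1)q^{-\delta/2}.
\]
For odd $q$ there is at most one ramified label, with $\delta=1$, and
\eqref{eq:beta} gives (1). For even $q$ we have $\delta\ge2$, so the last bound is at
most $3/2$. If the inert field occurs, the ramified ones share a label, and the total
is at most $2+3/2$. If it does not, the total is at most $3\cdot3/2$. This proves (1).
\end{proof}

\section{Classes from modular forms}\label{sec:forms}

We identify a newform of weight $k$ and Nebentypus $\omega$ with a cuspidal
automorphic representation $\pi$ of $\GL_2(\A_F)$ with central character $\omega$,
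whose component at $v\mid\infty$ is the discrete series of weight $k_v$. It has
\emph{complex multiplication} if $\pi\simeq\pi\otimes\chi$ for some Hecke character
$\chi\ne1$.

Let $u\in\{0,1\}$ be the parity of the $k_v$. For $\sigma\in\Aut(\C)$ and $v$ finite,
define $\sigma(\pi_v)$ by
\[
 \sigma(\pi_v)\otimes|\det|^{u/2}\simeq(\pi_v\otimes|\det|^{u/2})\otimes_{\C,\sigma}\C .
\]
These are the finite components of the conjugate newform $\sigma(\pi)$. Its
Nebentypus is $\sigma\circ\omega$, and its weights are those of $\pi$ permuted by
$\sigma$ (see \cite[Theorem 1.4]{RT}). The operation $\pi_v\mapsto\sigma(\pi_v)$
preserves conductors. It sends a principal series of inertial type
$\{\chi_1,\chi_2\}$ to one of type $\{\sigma\chi_1,\sigma\chi_2\}$, so it permutes the
local classes.

Let $\mathcal G\subset\Aut(\C)$ be the stabilizer of $k$ and $\omega$. Then
$\NCM(\Nn,k,\omega)$ is the number of $\mathcal G$-orbits of non-CM newforms of level
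$\Nn$, weight $k$ and Nebentypus $\omega$.

\begin{dfn}\label{dfn:LC}
Let $\mathcal C(\Nn,\omega)$ be the finite set of collections $\cc=(c_v)_{v<\infty}$,
where $c_v$ is a local class with central character $\omega_v$ and conductor
$v(\Nn)$. We write $\LC(\Nn,k,\omega)$ for the number of orbits of $\mathcal G$ on
$\mathcal C(\Nn,\omega)$.
\end{dfn}

The map sending a newform to its local classes is $\mathcal G$-equivariant, so we
have the following.

\begin{lemma}\label{lemma:orbits}
Suppose that all but $b$ elements of $\mathcal C(\Nn,\omega)$ come from a non-CM
newform of weight $k$. Then $\LC(\Nn,k,\omega)-b\le\NCM(\Nn,k,\omega)$.
\end{lemma}

\begin{lemma}\label{lemma:LO}
For $F=\Q$, $k$ even and any $N$, we have
$\prod_{p\mid N}\LO(p^{v_p(N)})\le\LC(N,k,1)$.
\end{lemma}

\begin{proof}
The Atkin-Lehner sign is constant on a class: on a principal class it equals
$\chi_1(-1)$. It is invariant under $\mathcal G$, being a rational eigenvalue on the
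new vector. Twisting permutes the classes, so the same is true of the sign of a
minimal quadratic twist. The inertial type is also constant on a class. Hence
$\mathcal C(N,1)/\mathcal G$ maps onto the product of the sets counted by $\LO$.
\end{proof}

\begin{example}
Let $F=\Q$, let $\psi$ be a primitive character modulo $N_0$, and let
$N=N_0p_1\cdots p_r$ with distinct primes $p_i\nmid N_0$. There is one class at each
$p\mid N_0$. There are two at each $p_i$, given by
$a_{p_i}=\pm(\psi(p_i)p_i^{k-2})^{1/2}$. So $\LC(N,k,\psi)=2^r/[E:\Q(\psi)]$, where
$E$ is generated over $\Q(\psi)$ by these square roots.
\end{example}

\begin{example}\label{ex:large}
The gap in Lemma~\ref{lemma:LO} can be a power of $N$. By \cite{APR} there are
integers $L$ for which the number of primes $p$ with $p-1\mid L$ exceeds any given
multiple of $\log L$. Let $m$ be the product of the odd ones, so that $L=m^{o(1)}$,
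and let $N=m^2$. There are $\prod_{p\mid m}\frac{p-1}2=m^{1-o(1)}$ collections of
principal classes in $\mathcal C(N,1)$, and $\mathcal G$ acts on them through
$(\Z/L)^\times$. Hence $\LC(N,k,1)\ge N^{1/2-o(1)}$. On the other hand
$\prod\LO(p^2)=N^{o(1)}$, since $\LO(p^2)=\sigma_0(p-1)+\sigma_0(p+1)-1$ for $p\ge5$
by \cite{DPT}.
\end{example}

\section{Existence of non-CM newforms with prescribed classes}\label{sec:existence}

A \emph{datum} is a quadruple $(F,k,\omega,\cc)$ with $\cc\in\mathcal C(\Nn,\omega)$
for some $\Nn$. Let $m$ be the number of newforms with this weight, Nebentypus and
local classes, and let $m^*$ be the number of non-CM ones. Write $D,h,R$ for the
discriminant, class number and regulator of $F$. The objects of
Section~\ref{sec:local} now carry an index $v$. Put
\[
 S=\{v:c_v\text{ is discrete}\},\qquad\Sigma=\{v:a(c_v)>0\},\qquad
 P=\prod_{v<\infty}d(c_v).
\]
By the functional equation of $\zeta_F$, the number $M$ of \eqref{eq:asymptotic} is
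\begin{equation}\label{eq:mass}
 M=\frac{2D^{3/2}\zeta_F(2)}{(4\pi^2)^n}\,P\prod_{v\mid\infty}(k_v-1).
\end{equation}
Twisting a datum by a Hecke character of finite order does not change $m$, $m^*$,
$\Sigma$ or $M$.

\begin{thm}\label{thm:existence}
\leavevmode
\begin{enumerate}
\item If $k_v\ge27$ for all $v\mid\infty$, then $m^*>0$. The same holds if $n\ge2$
and $\prod_v(k_v-1)>2^n(64n^2+1)$.
\item There are absolute constants $C,\eta>0$ such that $|m^*-M|\le CM^{1-\eta}$ for
every datum.
\item Up to twist, only finitely many data $(F,k,\omega,\cc)$ have $m^*=0$.
\end{enumerate}
\end{thm}

The proof occupies the next four subsections. Implied constants are absolute unless
a subscript says otherwise.

\subsection{Elliptic terms and CM forms}
From now on $K$ runs over the totally imaginary quadratic extensions of $F$ in which
no place of $S$ splits. Let
$\mathcal U_K=\A_K^\times\cap(K_\infty^\times\prod_vU_{K_v})$, and put
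$\Gamma_K=(K^\times\cap\mathcal U_K)/F^\times$.

For $\gamma\in\Gamma_K$, the element $\zeta=\gamma/\bar\gamma$ is a unit with all its
conjugates on the unit circle, hence a root of unity. The map $\gamma\mapsto\zeta$ is
injective. So $\Gamma_K$ is cyclic, and its order $g_K$ satisfies
$\varphi(g_K)\le2n$, whence $g_K\le8n^2$. For $\gamma\ne1$, the integer
$\Delta=\zeta+\zeta^{-1}-2$ satisfies $1\le|\Nm\Delta|\le4^n$. It is divisible by at
most $n$ primes of $F$, since they all lie over one rational prime. If $\vartheta_v$
is the argument of $\gamma$ at $v\mid\infty$, then
\begin{equation}\label{eq:arch}
 X_k(\gamma):=\prod_{v\mid\infty}\frac{\sin((k_v-1)\vartheta_v)}{\sin\vartheta_v}
 \quad\text{satisfies}\quad
 |X_k(\gamma)|\le\frac{2^n}{|\Nm\Delta|^{1/2}}=2^n\prod_{v<\infty}|\Delta|_v^{1/2}.
\end{equation}

Let $V_K$ be the volume of $\A_F^\times K^\times\backslash\A_K^\times$ when
$\mathcal U_K/\A_F^\times$ has volume one. Then
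$K^\times\backslash\A_K^\times/\mathcal U_K$ has $g_KV_K$ elements. By the class number
formula,
\begin{equation}\label{eq:VK}
 V_K=\frac{h_K}{h\,[\Om_K^\times:\Om_F^\times]\prod_ve_v}
 =\frac{2D^{1/2}L(1,\chi_K)}{(2\pi)^n}\prod_{v<\infty}e_v^{-1}q_v^{\delta_v/2}.
\end{equation}

\begin{lemma}\label{lemma:trace}
Suppose that $F\ne\Q$ or $S\ne\emptyset$, and put $\nu=(-1)^{n+|S|}$. Then
\[
 m+\nu m_1=M+\frac\nu2\sum_KV_K\sum_{1\ne\gamma\in\Gamma_K}
 X_k(\gamma)\prod_{v<\infty}\Phi_v(\gamma),
\]
where $0\le m_1\le2^nh$, and $m_1=0$ unless $k=(2,\dots,2)$.

If $F=\Q$ and $S=\emptyset$, then $m-M=O(2^{|\Sigma|})$. For fixed $\omega$ and $\cc$
and for $k\ge3$, this difference depends only on $k$ modulo $12$.
\end{lemma}

\begin{proof}
In the second case, a twist identifies our forms with the newforms of
$S_k(\Gamma_0(N_0),\psi)$, where $N_0=\prod p^{a(c_p)}$ and $\psi$ is primitive
modulo $N_0$. This space has no old forms. The formula of Cohen and Oesterl\'e
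\cite{CO} gives its dimension as
\[
 M-2^{|\Sigma|-1}+\alpha_k\sum_{x^2+1\equiv0}\psi(x)
 +\alpha'_k\sum_{x^2+x+1\equiv0}\psi(x),
\]
plus $1$ if $k=2$ and $N_0=1$. Here $x$ runs modulo $N_0$, and $\alpha_k,\alpha'_k$
depend only on $k$ modulo $12$. Each sum has at most $2^{|\Sigma|}$ terms.

In the first case, let $B$ be the quaternion algebra ramified at $S$ and at all the
real places if $\nu=1$, or at $S$ and at all the real places but one if $\nu=-1$. It
is a division algebra. Put $G=B^\times/F^\times$ and
$U=\prod_{v\in S}G(F_v)\prod_{v\notin S}\PGL_2(\Om_v)$. We apply the trace formula for
a compact quotient \cite[\S16]{JL}, with central character $\omega$, to the following
test function.
\begin{itemize}
\item At a finite place we take the idempotent of $\tau_v$.
\item At a ramified real place we take the idempotent of the representation of
dimension $k_v-1$ with central character $\omega_v$.
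\item At a split real place we take a pseudo-coefficient of the discrete series of
weight $k_v$ (see \cite{Art}). Its orbital integrals vanish on hyperbolic elements.
On elliptic ones they are the negatives of those at a ramified real place. Its trace
on the other unitary representations is zero, except that it is $-1$ on the
one-dimensional ones when $k_v=2$.
\end{itemize}
By multiplicity one and the Jacquet-Langlands correspondence, the spectral side is
$m+\nu m_1$, where $m_1$ counts the one-dimensional representations that contribute.
These occur only in parallel weight two. They come from Hecke characters of finite
order with a prescribed restriction to $\widehat\Om_F^\times$, so $m_1\le2^nh$.

Put $M_1=2^{1-n}|\zeta_F(-1)|\prod_{v\in S}\frac{q_v-1}2$. The volume formulas of
Eichler and Shimizu (see \cite[Chapters 26 and 39]{Voi} and \cite{Bor}) say the
following. If $\nu=1$, the finite set $G(F)\backslash G(\A_{F,f})/U$ has mass $M_1$,
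each point being weighted by the inverse order of its stabilizer. If $\nu=-1$, the
Shimura curve for $G$ of level $U$ has total area $4\pi M_1$. So the identity
contributes $M_1\prod(k_v-1)\prod\dim\tau_v=M$.

Any other contribution comes from a non-trivial $\gamma\in K^\times/F^\times$, with $K$
as above. The orbital integrals at $v\notin S$ vanish unless $\gamma\in\Gamma_K$. The
factor $\frac12$ accounts for the Weyl group. With our measures we obtain the stated
sum, after taking the complex conjugate of the identity.
\end{proof}

\begin{lemma}\label{lemma:CM}
We have $m-m^*=\sum_Km_K$, where $m_K$ counts the forms with complex multiplication
by $K$, and
\begin{equation}\label{eq:CM}
 m_K\le2^{n-1}g_KV_K\prod_{v<\infty}t_v .
\end{equation}
Fix $F$, $\omega$ and $\cc$. If $g_K=1$, then $m_K$ does not depend on $k$. If $F=\Q$,
then every $m_K$ depends only on $k$ modulo $24$.
\end{lemma}

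\begin{proof}
A CM form is induced from a unitary Hecke character $\theta$ of a quadratic extension
$K$ \cite{LL}. No place where the form is a discrete series splits in $K$. The field
$K$ is unique, since two such fields would give a self-twist by a totally real
quadratic extension. The form determines the pair consisting of $\theta$ and its
conjugate over $F$, and these two characters are distinct.

The induced form has our datum exactly when $\theta_v(x)=(x/|x|)^{\pm(k_v-1)}$ for
$v\mid\infty$, and $\theta_v|_{U_{K_v}}$ is one of the $t_v$ allowed characters for
$v<\infty$. This gives $2^n\prod t_v$ characters of $\mathcal U_K$, all equal to
$\omega\chi_K$ on $\A_F^\times$. Such a character extends to a Hecke character if and
only if it is trivial on $\Gamma_K$, and it then has $g_KV_K$ extensions. This proves
\eqref{eq:CM}.

The weight enters only through the condition on $\Gamma_K$, which is empty if
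$g_K=1$. If $F=\Q$ then $g_K\mid12$, so $(\gamma/|\gamma|)^{24}=\zeta^{12}=1$ for all
$\gamma\in\Gamma_K$.
\end{proof}

\subsection{Weights at least $27$}

\begin{proof}[Proof of Theorem \ref{thm:existence}(1)]
Fix $F,\omega,\cc$ and let the weight vary. If $F=\Q$, Lemmas~\ref{lemma:trace} and
\ref{lemma:CM} show that $m^*(k)-M(k)$ has period $24$ for $k\ge3$. Since
$M(k)=(k-1)P/12$, for $k\ge27$ we get
\[
 m^*(k)=m^*(k-24)+2P\ge2P>0 .
\]

Now let $n\ge2$. Put $\Lambda=\prod_v\dim\tau_v$ and
\[
 E(\gamma)=\tfrac12V_K\prod_{v<\infty}\Phi_v^1(\gamma)\ge\tfrac12V_K,\qquad
 E_1=\sum_K\sum_{1\ne\gamma\in\Gamma_K}E(\gamma).
\]

\smallskip\noindent{\bf Claim:} $E_1\le16n^2M_1$, and $E_1\le59M_1$ if $n=2$.

\smallskip
Apply Lemma~\ref{lemma:trace} in parallel weight two, with the same $S$ and with
$\omega$ and all the $\tau_v$ trivial. If $\nu=1$, it says that
$G(F)\backslash G(\A_{F,f})/U$ has $M_1+E_1$ points. The stabilizers are finite
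subgroups of $\mathrm{SO}(3)$ whose elements have orders $g$ with $\varphi(g)\le2n$.
So they have at most $16n^2$ elements, and at most $60$ if $n=2$. Since the mass is
$M_1$, the claim follows.

If $\nu=-1$, the lemma says that $M_1-E_1$ is the sum of $(\text{genus}-1)$ over the
components of the Shimura curve. So $E_1-M_1$ is at most the number of components. A
Fuchsian group has coarea at least $\pi/21$, and at least $\pi/12$ unless it is the
$(2,3,7)$ triangle group. For $n=2$ there is no element of order $7$. So there are at
most $84M_1$ components, and at most $48M_1$ if $n=2$. This proves the claim.

\smallskip
Let $k'=(4,2,\dots,2)$ or $(3,\dots,3)$, whichever has the parity of $k$. Then
$\prod(k'_v-1)\le2^n$. By Lemma~\ref{lemma:CM},
\[
 \sum_{g_K=1}m_K(k)=\sum_{g_K=1}m_K(k')\le m(k').
\]
For the other fields we use \eqref{eq:CM} and $\prod t_v\le\Lambda$. We bound $m(k)$
from below and $m(k')$ from above by Lemma~\ref{lemma:trace}. With
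$x(\gamma)=|X_k(\gamma)|+|X_{k'}(\gamma)|$, the result is
\begin{equation}\label{eq:soft}
 \frac{m^*(k)}\Lambda\ge M_1\Big(\prod_v(k_v-1)-2^n\Big)
 -\sum_{g_K\ge2}\Big(2^{n-1}g_KV_K+\sum_{1\ne\gamma\in\Gamma_K}x(\gamma)E(\gamma)\Big).
\end{equation}
We have $x(\gamma)\le2^{n+1}$, and $g_KV_K\le4\sum_{\gamma\ne1}E(\gamma)$ when
$g_K\ge2$. So the sum in \eqref{eq:soft} is at most $2^{n+2}E_1\le2^n\cdot64n^2M_1$.
This proves the second assertion. It also proves the first one for $n\ge3$, because
then $13^n>64n^2+1$.

Finally let $n=2$, so that $\gamma$ has order $2,3,4,5,6,8,10$ or $12$. For these
orders $|X_{(3,3)}(\gamma)|=|\Nm(2+\zeta+\zeta^{-1})|^{1/2}\le3$, and clearly
$|X_{(4,2)}(\gamma)|\le3$. Together with \eqref{eq:arch} this gives $x(\gamma)\le7$
always, $x(\gamma)\le5$ for orders $3$ and $5$, and $x(\gamma)\le2$ for order $2$.

If $g_K\ge2$, then $\Gamma_K$ contains an element of order $2$ or two elements of
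order $3$ or $5$. So $\sum_{\gamma\ne1}(7-x(\gamma))\ge4$, and therefore
\[
 \sum_{\gamma\ne1}(11-x(\gamma))E(\gamma)\ge4g_K\cdot\tfrac12V_K .
\]
Thus the sum in \eqref{eq:soft} is at most $11E_1\le649M_1$. This is less than
$(26^2-4)M_1=672M_1$.
\end{proof}

\subsection{Discriminants, regulators and residues}

\begin{lemma}\label{lemma:Odlyzko}
For all totally real fields, $D\gg60^n$ and $R\gg3.5^n$. For every $Q\ge2$,
\[
 (4\pi)^n\prod_{q_v\le Q}\beta(q_v)\ll_QR\,D^{19/40}.
\]
\end{lemma}

\begin{proof}
Let $\gamma_0$ be Euler's constant. Zimmert \cite[Satz 3]{Zim} proves that for every
$y>0$,
\[
 R\gg_y\Big(\tfrac12\Gamma(1+y)\exp\Big(-(1+y)\tfrac{\Gamma'}{\Gamma}
 \big(\tfrac{1+y}2\big)\Big)\Big)^n .
\]
As $y\to0$ the base tends to $2e^{\gamma_0}=3.56\ldots$, so $R\gg3.5^n$.

The unconditional Odlyzko-Poitou inequality (\cite{Poi}, \cite[\S2]{Odl}), applied
with $f(x)=e^{-x^2/b}$ for any $b>0$, reads
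\begin{multline*}
 \log D\ge n(1+\gamma_0+\log4\pi)
 -n\int_0^\infty(1-f(x))\Big(\frac1{\sinh x}+\frac1{2\cosh^2(x/2)}\Big)dx\\
 -4\int_0^\infty f(x)\,dx+4\sum_{v<\infty}\sum_{j\ge1}\frac{\log q_v}{q_v^j+1}f(j\log q_v).
\end{multline*}
We have $4\pi e^{1+\gamma_0}=60.8\ldots$, and at most $n$ places have a given norm.
Taking $b$ large in terms of $Q$, we obtain
\[
 D\gg_Q60^n\prod_{q_v\le Q}q_v^{4\rho(q_v)},\qquad\rho(q)=\sum_{j=1}^5\frac1{q^j+1}.
\]
Raise this to the power $19/40$. We have $60^{19/40}>6.9$, and $q^{1.9\rho(q)}$
exceeds $2.62$, $2.2$ and $5/3$ for $q=2,3,4$ respectively. For $q\ge5$,
\[
 1.9\rho(q)\log q\ge\frac{1.9\log q}{q+1}\ge\frac2{q-1}\ge\log\beta(q).
\]
So $q^{1.9\rho(q)}\ge\beta(q)$ for $q\ge3$. Since $6.9\cdot2.62/4.5>4$, we get
$D^{19/40}\gg_Q4^n\prod_{q_v\le Q}\beta(q_v)$. It remains to note that
$4\cdot3.5>4\pi$.
\end{proof}

Let $E$ be $F$ or $K$. Write $D_E$ for its absolute discriminant and $\kappa_E$ for the
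residue of $\zeta_E$ at $1$. By the Hadamard product, $s(s-1)$ times the completed
zeta function of $E$ increases for real $s\ge1$. The gamma factors
$\pi^{-s/2}\Gamma(s/2)$ and $(2\pi)^{-s}\Gamma(s)$ decrease on $[1,2]$. Hence
\begin{equation}\label{eq:residue}
 \kappa_E\le2D_E^{\epsilon}\,\zeta_E(1+2\epsilon)\qquad(0<\epsilon\le\tfrac12).
\end{equation}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:existence}(2)]
A \emph{global term} is either a pair $(K,\gamma)$ with $1\ne\gamma\in\Gamma_K$,
counted once, or a field $K$ with $m_K>0$, counted $g_K$ times. At every finite place
it gives an elliptic, respectively dihedral, term of some size $I_v$. By
\eqref{eq:arch}, \eqref{eq:VK} and Lemmas~\ref{lemma:trace} and \ref{lemma:CM},
\begin{equation}\label{eq:error0}
 |m^*-M|\le2^nh+\pi^{-n}D^{1/2}\sum_{\text{terms}}L(1,\chi_K)\prod_{v<\infty}I_v .
\end{equation}
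If $F=\Q$ and $S=\emptyset$, one must add $O(2^{|\Sigma|})=O(P^{1/2})$. This satisfies
both estimates below, so we omit it.

\smallskip\noindent$\bullet$ {\bf Grouping by labels.} We claim that $O(2^nh)$ terms
of either kind have a given vector of labels $\ell=(\ell_v)_v$.

If $\zeta=-1$, the term $(K,\gamma)$ is determined by $\gamma\bar\gamma$ modulo
squares. The labels fix the parities of all its valuations, which leaves at most
$2^nh$ square classes. If $\zeta\ne-1$, then $K=F(\zeta)$ and the term is determined by
$\zeta$, which leaves $O(n^4)$ choices. In the dihedral case, two fields with the same
labels have characters that differ by a character of the class group. So there are
at most $h$ such fields, each counted at most $8n^2$ times. This proves the claim.

Now $2^nh=2D^{1/2}\kappa_F/R$ and $\kappa_FL(1,\chi_K)=\kappa_K$. So \eqref{eq:error0}
gives
\begin{equation}\label{eq:error}
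 |m^*-M|\ll\frac{D^{1/2}\kappa_F}R+\frac D{\pi^nR}\,Y,\qquad
 Y=\sum_\ell\ \max_{\text{terms with labels }\ell}\ \kappa_K\prod_{v<\infty}I_v,
\end{equation}
where $\ell$ runs over the label vectors of both kinds. By Lemma~\ref{lemma:local}(2)
and (3), every field that occurs satisfies
\begin{equation}\label{eq:DK}
 D_K=D^2\prod_vq_v^{\delta_v}\le4^{|\Sigma|+2n}D^2P .
\end{equation}

We have $P\ge2^{-n}$, $D\gg60^n$ and $8\pi^2<60^{1.1}$. So \eqref{eq:mass} gives
\begin{equation}\label{eq:Mlower}
 M\gg D^{2/5},\qquad M\gg P\prod_v(k_v-1).
\end{equation}
By \eqref{eq:dlower}, for any $C_1\ge1$ and $\epsilon>0$ we have
$C_1\le d(c_v)^\epsilon$ at all but $O_{C_1,\epsilon}(n)$ places of $\Sigma$. Hence
\begin{equation}\label{eq:Sigma}
 C_1^{|\Sigma|}\le C_2^{\,n}P^\epsilon,\qquad C_2=C_2(C_1,\epsilon).
\end{equation}
In particular $e^n$, $e^{|\Sigma|}$ and $D_K$ are all $O(M^{A_0})$ for an absolute
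constant $A_0$.

\smallskip\noindent$\bullet$ {\bf Saving in the level and weight.} There are at most
$2\cdot3^{|\Sigma|}$ label vectors. By Lemma~\ref{lemma:local}(2) and (3), each term
has $\prod I_v\le C_3^{|\Sigma|+n}P^{1/2}$ with $C_3$ absolute. By
\eqref{eq:residue}, $\kappa_K\le2D_K^{1/8}\zeta_{\Q}(5/4)^{2n}$. Insert these bounds in
\eqref{eq:error}, and use \eqref{eq:DK} and \eqref{eq:Sigma} with $\epsilon=1/8$. Any
fixed exponential in $n$ is bounded by a constant times a power of $D$. So there is an
absolute $A\ge1$ with
\begin{equation}\label{eq:first}
 |m^*-M|\ll D^AP^{3/4}\ll D^AM^{3/4}.
\end{equation}

\smallskip\noindent$\bullet$ {\bf Saving in the field.} Let $0<\epsilon\le\frac12$.
Choose $Q=Q(\epsilon)\ge2$ such that $\beta(q)\le e^\epsilon$ for $q>Q$ and
$\prod_{j>Q}(1-j^{-1-2\epsilon})^{-2}\le e^\epsilon$. Put
$\Pi=\prod_{q_v\le Q}\beta(q_v)$. By \eqref{eq:residue},
\[
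 \kappa_K\le2D_K^\epsilon e^{\epsilon n}\zeta_F(2)\prod_{q_v\le Q}z_v .
\]
Consider the places $v\notin\Sigma$ with $q_v>Q$. Each carries a single label. For a
given term, Lemma~\ref{lemma:local} gives $I_v\le1$ at all of them except the at most
$n$ that divide $\Delta$, and $I_v\le e^\epsilon$ at those. At each remaining place we
take the supremum of $z_vI_v$ for each label and sum over the labels, using
Lemma~\ref{lemma:local}(1) and $z_v\ge1$. We find
\[
 Y\ll(\max D_K)^\epsilon e^{\epsilon(2n+|\Sigma|)}\zeta_F(2)P\,\Pi
 \ll M^{4A_0\epsilon}\zeta_F(2)P\,\Pi .
\]
The residue $\kappa_F$ satisfies the same final bound. This follows from
\eqref{eq:residue}, because $1+1/q\le\beta(q)d$ for every class and $d\ge1$ for
$q>Q$. Also $D^{1/2}\ll D\pi^{-n}$. So \eqref{eq:error}, \eqref{eq:mass} and
Lemma~\ref{lemma:Odlyzko} give
\begin{equation}\label{eq:second}
 |m^*-M|\ll M^{1+4A_0\epsilon}\,\frac{(4\pi)^n\,\Pi}{RD^{1/2}}
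 \ll_\epsilon M^{1+4A_0\epsilon}D^{-1/40}.
\end{equation}

\smallskip\noindent$\bullet$ {\bf Conclusion.} If $D^A\le M^{1/8}$, then
\eqref{eq:first} is $O(M^{7/8})$. Otherwise $D^{-1/40}\le M^{-1/(320A)}$, and we use
\eqref{eq:second} with $4A_0\epsilon\le1/(640A)$. As $M\gg1$, the statement follows
with $\eta=1/(640A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}(3)]
If $m^*=0$, then $M$ is bounded by (2). By \eqref{eq:Mlower} and Hermite's theorem
there are finitely many possible $F$, and we fix one. Then $k$ and all the $d(c_v)$
are bounded. By \eqref{eq:dlower}, $\Sigma$ lies in a fixed finite set and the
$a(c_v)$ are bounded.

Choose a character $\mu=\prod\mu_v$ of $\widehat\Om_F^\times$ such that twisting $c_v$
by an extension of $\mu_v$ gives conductor $a(c_v)$, for every $v$. Then $\omega\mu^2$
has bounded conductor on $\widehat\Om_F^\times$, and the finite part of $\omega$ takes
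the values $\pm1$ on $\Om_F^\times$. So $\mu|_{\Om_F^\times}$ has bounded order, and
there are finitely many possibilities for it.

For each possibility, fix one character $\mu_0$ of $\widehat\Om_F^\times$ with that
restriction. Then $\mu/\mu_0$ extends to a Hecke character of finite order. Twisting
by it gives a datum of bounded level. There are finitely many data of bounded weight
and level over $F$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and a finite set $\mathcal X$ of pairs $(F,k)$ with
the following property. Let $F$ be a totally real field, $k$ a weight, $\omega$ a
Nebentypus and $\Nn$ a level. Then
\[
 \LC(\Nn,k,\omega)\le\NCM(\Nn,k,\omega)
\]
in each of the following cases:
\begin{enumerate}
\item $k_v\ge27$ for all $v\mid\infty$;
\item $(F,k)\notin\mathcal X$;
\item the product of the primes dividing $\Nn$ to an odd power has norm greater
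than $C$.
\end{enumerate}
In {\rm(1)}, the number $27$ cannot be replaced by $26$. If $\omega$ is trivial, then
$\LC(\Nn,k,1)-C\le\NCM(\Nn,k,1)$ in all cases.
\end{thm}

\begin{proof}
Call a datum \emph{exceptional} if $m^*=0$. By Lemma~\ref{lemma:orbits}, it is enough
to control the exceptional data. Case (1) is Theorem~\ref{thm:existence}(1), and
Example~\ref{ex:26} shows that it is sharp.

Twisting does not change $F$, $k$ or $\Sigma$. By Theorem~\ref{thm:existence}(3), the
exceptional data therefore involve only finitely many triples $(F,k,\Sigma)$. This
gives (2). It also gives (3), because a class with $a=0$ has even conductor.

For the last assertion, the exceptional data with trivial Nebentypus are the twists
of finitely many of them by characters $\mu$ with $\mu^2=1$. Fix one of these, of level
$\Nn_0$. At a finite place $v\nmid2\Nn_0$, the twist is ramified exactly when $\mu_v$
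is, and $\Om_v^\times$ has only one character of order two. So two characters $\mu$
that produce the level $\Nn$ differ by a quadratic character unramified outside
$2\Nn_0\infty$. The number of such characters does not depend on $\Nn$.
\end{proof}

\begin{remark}
By Lemma~\ref{lemma:LO}, the theorem contains \eqref{eq:DPT}. Along the levels of
Example~\ref{ex:large}, its last assertion gives $\NCM(N,k)\ge N^{1/2-o(1)}$ in every
even weight $k\ge2$. If $n\ge27$ then $3^n>2^n(64n^2+1)$, so by
Theorem~\ref{thm:existence}(1) the condition in case (1) can be weakened to $k_v\ge4$.
\end{remark}

\section{Further questions}\label{sec:further}

Over $\Q$, one would like to know whether \eqref{eq:main} is an equality for large
$k$. This is the form that the question of \cite{DPT} takes for general level and
Nebentypus. For $N=1$ it is Maeda's conjecture in large weight, and our methods say
nothing about it.

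The finite exceptional set in Theorem~\ref{thm:existence}(3) is not empty, as level
one over $\Q$ already shows. All the estimates in its proof are effective, but we have
not determined the set.

Finally, we discard only the CM forms. For $F\ne\Q$ it is suggested in \cite{DPT} that
twists of base changes from subfields should be set aside as well before asking for
an equality. We do not prove the lower bound for that smaller family.

\end{document}
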